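# Sharp error bounds for covariance estimation from masked matrix-variate data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=B^{1/2}ZA^{1/2}$, where $Z$ has independent subgaussian entries, and let each entry of column $k$ be observed with probability $p_k$. Zhou bounded the error of the unbiased estimator of $B$ over nearly $s$-sparse vectors, with a sample size requirement that can grow like $s^{3/2}$. We obtain the order $s\log(en/s)$. We also show that the costs of dependence and of missing values add, whereas the earlier bound multiplies them. For the operator norm we determine the expected error up to absolute constants, by a dimension-free formula with no logarithmic factor. This extends the Koltchinskii–Lounici theorem to incomplete and dependent samples, and it improves on the known bounds even for independent samples.

## 1 Introduction

Suppose that an $n\times m$ data matrix has row covariance $B$ and column covariance $A=(a_{kl})$, and that we see only
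$$Y=U\circ X,\qquad X=B^{1/2}ZA^{1/2}.$$
Here $\circ$ is the entrywise product, and the mask $U$ has independent entries $u_{ik}\sim\mathrm{Bernoulli}(p_k)$. Rescaling the diagonal and off-diagonal parts of $YY^T$ separately gives an unbiased estimator $\tilde B$ of $B$. Its use in sparse regression and graph estimation depends on the quantity
$$\delta_s=\sup_{q\in T_s}|q^T(\tilde B-B)q|,\qquad T_s=\{q\in\mathbb R^n:\ |q|\le1,\ |q|_1\le\sqrt s\}.$$

Put $N=\sum_k a_{kk}p_k^2/\|A\|$ and $d=s\log(en/s)$. The main theorem of Zhou [21, Theorem 3.1] states that if $N\gtrsim\eta^2\psi\, s\log(n\vee m)$, then with high probability
$$\delta_s\lesssim\|B\|\Big(\eta\sqrt{\frac{s\log(n\vee m)}{N}}+\psi\,\frac dN\Big).\tag{1}$$
Here $\eta^2=\max_k a_{kk}/\min_k a_{kk}$, and $\psi\|B\|$ is the largest $(2s\wedge n)$-sparse eigenvalue of the matrix $(|B_{ij}|)$. The factor $\psi$ can be of order $\sqrt s$ even when $B$ is well conditioned. This happens when $B$ has a block $I+H/(2\sqrt s)$, with $H$ a symmetric Hadamard matrix of order $s$.

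### 1.1 Our approach and contributions

**[a]** Theorem 3.1 removes $\psi$, $\eta$, $\log m$ and the sample size condition from (1). It also replaces $\|B\|$ by the largest $s$-sparse eigenvalue of $B$.

**[b]** The same theorem shows that $N$ is not the right effective sample size. Take $a_{kk}=1$ and $p_k=p$, so that $N=mp^2/\|A\|$. For Gaussian data, well-conditioned $B$ and $mp^2\ge d\log^2(enm)$, we prove
$$\frac{\mathbb E\delta_s}{\|B\|}\asymp\frac{\|A\|_F\sqrt d+\|A\|d}{m}+\sqrt{\frac d{mp^2}}.$$
The first term does not involve $p$, and the second does not involve $A$.

**[c]** Theorem 3.6 gives matching upper and lower bounds in the operator norm for general $A$, $B$ and $(p_k)$, with no assumption on condition numbers.

**Roadmap.** Theorem 3.1 combines two arguments. The first conditions on the mask, as in [21]. The factor $\psi$ arose there from expanding polynomials in the mask variables term by term, and we avoid it by keeping each column's contribution in one piece. The second argument conditions on the data, which separates the effect of $A$ from that of the mask. For the operator norm we combine the second argument with two dimension-free matrix inequalities.

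**Organization.** Section 2 gives the model and Section 3 the results. Sections 4 and 5 prove the upper bounds, and Section 6 proves the lower bounds. The two matrix inequalities are proved in the appendix.

### 1.2 Related work

Let $r(B)=\operatorname{tr}B/\|B\|$. For complete independent Gaussian samples, Koltchinskii and Lounici [9] showed that the expected operator norm error has order $\|B\|(\sqrt{r(B)/m}+r(B)/m)$. Complete correlated samples are treated in [19].

Lounici [13] analyzed $\tilde B$ for independent samples with missing entries. The best general bound that we know for this estimator is due to Klochkov and Zhivotovskiy [8]. In expectation it reads
$$\mathbb E\|\tilde B-B\|\lesssim\|B\|\Big(\sqrt{\frac{r(B)\log(er(B))}{mp^2}}+\frac{r(B)\log(er(B))\log m}{mp^2}\Big).\tag{2}$$
The minimax lower bound over matrices of given effective rank is $\|B\|\sqrt{r(B)/(mp^2)}$ [13, 14]. Abdalla [1] attained it with a different estimator, which is computationally intractable. Both [1] and [8] allow more general column distributions than we do, and both give deviation bounds, but they require independent columns. For incoherent low-rank matrices, rates with better dependence on $p$ are known up to logarithmic factors [4].

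Sparse Hanson–Wright inequalities were introduced in [20] and refined in [6, 7]. Our variance parameter $V_j$ has the same form as theirs. The paper [6] also bounds the error over sparse vectors for independent, possibly heavy-tailed samples, with higher-order terms that involve the trace of the whole covariance matrix.

The decomposition (3) below is standard in the analysis of spectral methods; see [4]. Lemma 5.1 adapts the moment comparison method of Bandeira and van Handel [3], which was applied to Wishart-type matrices in [5, 15]. Its use of a skewed comparison variable follows [10]. Lemma 5.2 is a consequence of the inequality of Bandeira, Boedihardjo and van Handel [2].

### 1.3 Definitions and notations

We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell_1$ norms, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. Let $\operatorname{offd}E=E-\operatorname{diag}E$. For $s\in[n]$, let $\Sigma_s$ be the set of vectors in the unit ball with at most $s$ nonzero entries, and put
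$$\|E\|_{(s)}=\sup_{q,h\in\Sigma_s}q^TEh,\qquad |w|_{(s)}=\sup_{q\in\Sigma_s}q^Tw.$$

Set $a_k=A_{kk}$, $b_i=B_{ii}$, $a_\infty=\max a_k$, $b_\infty=\max b_i$ and $\rho=\|B\|_{(s)}$. Then $b_\infty\le\rho\le\|B\|$. The constants $C,c$, and those hidden in $\lesssim$ and $\asymp$, are absolute. The symbol $\mathbb E_U$ denotes expectation over $U$ alone.

## 2 The model and the method

**Definition 2.1.** Let $n\ge2$, and let $A$ and $B$ be nonzero and positive semidefinite. The entries of $Z$ are independent and centered, with variance one and $\psi_2$ norm at most $K$. The mask $U$ is independent of $Z$, and $P=\operatorname{diag}(p_1,\dots,p_m)$ with $p_k\in(0,1]$. The model is *Gaussian* if the entries of $Z$ are standard normal. It is *uniform* if $a_k=1$ and $p_k=p$ for all $k$.

For $j\ge1$ define
$$A_j=P^{j/2}AP^{j/2},\qquad M_j=\sum_k a_kp_k^j,\qquad S_j=\sum_k a_k^2p_k^j,\qquad V_j=\|A_j\|_F+\sqrt{S_j}.$$
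The matrices $A_j$ and $A^{1/2}P^jA^{1/2}$ have the same spectrum. The estimator of [20, 21] is
$$\tilde B=\operatorname{diag}(YY^T)/M_1+\operatorname{offd}(YY^T)/M_2.$$
Thus $\tilde B-B=D/M_1+\Delta/M_2$, where
$$D=\operatorname{diag}(YY^T-M_1B),\qquad \Delta=\operatorname{offd}(YY^T-M_2B).$$

Let $x^k,y^k,u^k$ be the columns of $X,Y,U$. Put $\bar U=(\bar u_{ik})=U-\mathbb EU$ and $W=\bar U\circ X$. Since $Y=XP+W$,
$$\Delta=\operatorname{offd}(\Delta_0+\Delta_1+\Delta_1^T)+\Delta_2,\tag{3}$$
where
$$\Delta_0=XP^2X^T-M_2B,\qquad\Delta_1=WPX^T,\qquad\Delta_2=\operatorname{offd}(WW^T).$$
In the same way,
$$D_{ii}=\sum_kp_k(X_{ik}^2-a_kb_i)+\sum_k\bar u_{ik}X_{ik}^2.\tag{4}$$

### 2.1 Preliminary results

Let $z$ be a vector whose coordinates satisfy the assumptions on the entries of $Z$. Let $g,g'$ be independent standard Gaussian vectors, $G,G'$ independent standard Gaussian matrices, and $r\ge1$. We use the following known facts.

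**(P1) Hanson–Wright inequality** [17]. $\|z^THz-\operatorname{tr}H\|_{L_r}\lesssim K^2(\sqrt r\|H\|_F+r\|H\|)$.

**(P2) Bernstein's inequality.** Let $\xi_k$ be independent, with $\sum_k\mathbb E|\xi_k|^l\le l!\,\sigma^2b^{l-2}$ for all integers $l\ge2$. Then $\|\sum_k(\xi_k-\mathbb E\xi_k)\|_{L_r}\lesssim\sqrt r\sigma+rb$.

**(P3) Gaussian comparison.** If $\phi$ is a seminorm with $\phi(w)\le\lambda|w|$, then
$$\|\phi(z)\|_{L_r}\lesssim K\|\phi(g)\|_{L_r}\lesssim K(\mathbb E\phi(g)+\lambda\sqrt r).$$
The first step is symmetrization and tail comparison [11, Lemmas 6.3 and 4.6]. The second is Gaussian concentration.

**(P4) Decoupling.** If $Q$ is bilinear with values in a normed space, then
$$\mathbb E\|Q(z,z)-\mathbb EQ(z,z)\|\lesssim K^2\,\mathbb E\|Q(g,g')\|.$$
To see this, split $Q=Q_{\rm d}+Q_{\rm o}$ into its diagonal and off-diagonal terms. Decoupling [18, Section 6.1] and (P3) give the claim for $Q_{\rm o}$. The two lemmas from [11] give it for $Q_{\rm d}$, by comparing the subexponential variables $z_i^2-1$ with $CK^2g_ig_i'$. Finally, $Q_{\rm d}(g,g')$ is the average of $Q(\varepsilon\circ g,\varepsilon\circ g')$ over signs $\varepsilon$. Hence each of $Q_{\rm d}(g,g')$ and $Q_{\rm o}(g,g')$ has expected norm at most $2\mathbb E\|Q(g,g')\|$.

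**(P5) Chevet's inequality** [18, Section 8.7]. $\mathbb E\|E_1GE_2\|\le\|E_1\|\|E_2\|_F+\|E_1\|_F\|E_2\|$.

**(P6) Moment equivalence** [11, Section 3.2]. A polynomial $f$ of degree at most two satisfies $\mathbb E|f(g)|\gtrsim\|f(g)\|_{L_2}$.

**(P7) Gaussian matrices** [2, Corollary 2.2 and Lemma 2.5]. For a matrix $\Xi$ with centered jointly Gaussian entries, put
$$\sigma(\Xi)^2=\|\mathbb E\Xi\Xi^T\|\vee\|\mathbb E\Xi^T\Xi\|,\qquad v(\Xi)^2=\sup_{\|E\|_F\le1}\mathbb E\langle\Xi,E\rangle^2.$$
If both dimensions of $\Xi$ are at most $n_0$, where $n_0\ge2$, then $\mathbb E\|\Xi\|\lesssim\sigma(\Xi)+v(\Xi)\log^{3/2}n_0$.

## 3 The main theorems

**Theorem 3.1 (Bounds over nearly sparse vectors).** Let $s\in[n]$ and $t\ge0$. Put
$$x_1=\log(en)+t,\qquad x_2=d+t,\qquad L=\log(enm)+t,\qquad\Lambda_j=\min\{\|A\|,\ \|A_j\|+a_\infty L\}.$$
With probability at least $1-Ce^{-t}$,
$$\delta_s\lesssim K^2\rho\,\frac{V_2\sqrt{x_2}+\Lambda_2x_2}{M_2}+K^2b_\infty\frac{V_1\sqrt{x_1}+\Lambda_1x_1}{M_1}.\tag{5}$$

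**Remarks.** We have $V_j\le2\sqrt{\|A\|M_j}$, $M_1\ge M_2$ and $x_1\le x_2$. So (5) implies
$$\delta_s\lesssim K^2\rho\Big(\sqrt{\frac{d+t}N}+\frac{d+t}N\Big).\tag{6}$$
Taking $t=4\log(n\vee m)$ shows that (6) contains (1).

In the uniform model, $V_1/M_1\le V_2/M_2$ and $\Lambda_1/M_1\le\Lambda_2/M_2$. There (5) gives
$$\delta_s\lesssim K^2\rho\Big(\frac{\|A\|_F\sqrt{x_2}+\|A\|x_2}m+\sqrt{\frac{x_2}{mp^2}}+\frac{x_2\min\{\|A\|,L\}}{mp^2}\Big).\tag{7}$$

**Theorem 3.2 (Lower bound).** In the Gaussian model with $S_2\ge a_\infty^2$,
$$\mathbb E\delta_s\gtrsim\lambda_{\min}(B)\,\frac{V_2\sqrt d+\|A_2\|d}{M_2}.$$

In the uniform model the hypothesis reads $mp^2\ge1$. It asks that two given rows be observed together at least once on average.

**Corollary 3.3.** In the uniform Gaussian model, suppose that $mp^2\ge d\min\{\|A\|,\log(enm)\}^2$. Then
$$\lambda_{\min}(B)\,\epsilon_s\lesssim\mathbb E\delta_s\lesssim\rho\,\epsilon_s,\qquad\text{where }\ \epsilon_s=\frac{\|A\|_F\sqrt d+\|A\|d}m+\sqrt{\frac d{mp^2}}.$$

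*Proof.* The right side of (7) is at most $(1+t)^2$ times its value at $t=0$, and that value is $\lesssim\rho\epsilon_s$. Integrating the tail gives the upper bound. The lower bound is Theorem 3.2. ∎

The next result shows that $\Lambda_2$ cannot be replaced by $\|A_2\|+a_\infty$. The logarithm in it is needed, up to an iterated logarithm.

**Proposition 3.4.** For large $n$ and $s\le n^{1/4}$, there is a uniform Gaussian model with $B=I$, $m\le n$, $\|A_2\|=1$ and $V_2\asymp\sqrt d$, in which
$$\mathbb E\delta_s\gtrsim\frac d{M_2}\cdot\frac{\log n}{\log\log n}.$$

### 3.1 The restricted eigenvalue conditions

**Corollary 3.5.** Let $B\succ0$ and $n_*=CK^4(\rho/\lambda_{\min}(B))^2(d+t)$, with $C$ large enough. Suppose that one of the following holds:

1. $N\ge n_*$.
2. The model is uniform, $m/\|A\|\ge n_*$ and $mp^2\ge n_*L$.

Then, with probability at least $1-Ce^{-t}$,
$$|q^T(\tilde B-B)q|\le\tfrac38\lambda_{\min}(B)\big(|q|^2+|q|_1^2/s\big)\quad\text{for all }q\in\mathbb R^n.$$

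*Proof.* Use (6) in the first case, and (7) with $\|A\|_F^2\le m\|A\|$ in the second. Either gives $\delta_s\le\frac38\lambda_{\min}(B)$. Apply this to $q/\max\{|q|,|q|_1/\sqrt s\}\in T_s$. ∎

This yields the lower and upper restricted eigenvalue conditions of [12], with the same parameters as in [21, Theorem 3.3]. The required sample size is now proportional to $s\log(en/s)$. In the second case, $m$ scales with $\|A\|+L/p^2$ in place of $\|A\|/p^2$.

### 3.2 The operator norm error bounds

Put $\tau=\operatorname{tr}B$, $\bar r=\tau/b_\infty$ and $\alpha=\max_ka_kp_k$. Define
$$\Gamma=\mathbb E\max_kp_k|B^{1/2}GA^{1/2}e_k|^2,$$
$$\Phi=\sqrt{\|B\|\tau}\,\big(\|A_2\|_F+\sqrt{S_3}\big)+\sqrt{b_\infty\tau S_2}+\tau\|A_2\|+\Gamma.$$
The $k$th variable in $\Gamma$ has mean $a_kp_k\tau$, and its fluctuation has $L_4$ norm $\lesssim a_kp_k\|B\|_F$. Hence
$$\alpha\tau\le\Gamma\le\alpha\tau+C\|B\|_F\Big(\sum_ka_k^4p_k^4\Big)^{1/4}.\tag{8}$$

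**Theorem 3.6 (Operator norm).**

(a) In every model,
$$\mathbb E\|\Delta\|\lesssim K^2\big(\Phi+a_\infty b_\infty\log^4(e\bar r)\big),\qquad\mathbb E\|D\|\lesssim K^2\sqrt{b_\infty\tau}\,V_1.$$
If $S_2\ge a_\infty^2$, then $\mathbb E\|\Delta\|\lesssim K^2\Phi$.

(b) In the Gaussian model with $S_2\ge a_\infty^2$ and $\bar r\ge2$, we have $\mathbb E\|\Delta\|\asymp\Phi$.

Some condition like $\bar r\ge2$ is necessary in (b), because $\Delta=0$ when $B=e_1e_1^T$.

**Corollary 3.7.** In the uniform Gaussian model with $mp^2\ge1$ and $\operatorname{tr}B\ge2b_\infty$,
$$\mathbb E\|\tilde B-B\|\asymp\frac{\|A\|_F\sqrt{\|B\|\operatorname{tr}B}+\|A\|\operatorname{tr}B}m+\sqrt{\frac{\|B\|\operatorname{tr}B}{mp}}+\frac{\operatorname{tr}B}{mp}+\sqrt{\frac{b_\infty\operatorname{tr}B}{mp^2}}.\tag{9}$$
The upper bound, multiplied by $K^2$, holds for subgaussian $Z$ and every $B$.

*Proof.* Here $\sum_ka_k^4p_k^4=mp^4\le S_3^2$ and $\|B\|_F^2\le\|B\|\tau$. By (8), $\Phi/M_2$ is comparable to the right side of (9). The diagonal part is dominated, since $\sqrt{b_\infty\tau}\,V_1/M_1\le\sqrt{b_\infty\tau}\,V_2/M_2\le\Phi/M_2$. For the lower bound, use $\|\tilde B-B\|\ge\|\Delta\|/(2M_2)$. ∎

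**Discussions.** For $A=I$ and $p=1$, formula (9) is the theorem of [9].

For $A=I$ and $mp^2\ge1$, it gives the relative error bound $\sqrt{r(B)/(mp^2)}+r(B)/(mp)$. This removes all logarithms from (2), and a factor $1/p$ from its second term. In our model, $\tilde B$ itself therefore attains the minimax rate when $m\ge r(B)$.

The true error is often smaller than the minimax rate. If $A=I$, $B$ has unit diagonal and $r(B)\le p\min\{n,m\}$, then (9) gives the relative error $\sqrt{r(B)/(mp)}$, a gain of $\sqrt p$.

## 4 Randomized quadratic forms

This section proves Theorem 3.1. For symmetric $E$,
$$\tfrac12\|E\|_{(s)}\le\sup_{q\in T_s}|q^TEq|\le4\|E\|_{(s)}.\tag{10}$$
The first inequality is polarization. The second follows from $T_s\subset2\operatorname{conv}\Sigma_s$ [16, Lemma 3.1]. Also, $\|\operatorname{offd}E\|_{(s)}\le2\|E\|_{(s)}$ for every $E$. It is therefore enough to prove
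$$\|\Delta\|_{(s)}\lesssim K^2\rho(V_2\sqrt{x_2}+\Lambda_2x_2),\qquad\|D\|\lesssim K^2b_\infty(V_1\sqrt{x_1}+\Lambda_1x_1),\tag{11}$$
separately for each of the two values in the definition of $\Lambda_j$.

Choose a $1/4$-net of the unit sphere in each $s$-dimensional coordinate subspace, and let $\mathcal N$ be their union. Then $|\mathcal N|\le\binom ns9^s\le e^{4d}$ and $\|E\|_{(s)}\le2\max_{q,h\in\mathcal N}|q^TEh|$. By Markov's inequality and a union bound, any random matrix $E$ satisfies
$$\|E\|_{(s)}\le2e\sup_{q,h\in\mathcal N}\|q^TEh\|_{L_r},\qquad r=8x_2,\tag{12}$$
with probability at least $1-e^{-t}$.

If $E$ has zero diagonal, then $q^TEh=4\,\mathbb E_I\,q_I^TEh_{I^c}$, where $I$ is a uniformly random subset of $[n]$ and $q_I$ is the restriction of $q$ to $I$. For such $E$ it suffices to bound the moments for $q,h\in\Sigma_s$ with disjoint supports.

### 4.1 Conditioning on the mask

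**Lemma 4.1.** Let $j\in\{1,2\}$ and $\theta_k=A^{1/2}e_k$. Let $E_1,\dots,E_m$ be independent random $n\times n$ matrices, independent of $Z$. Suppose that, for some fixed $E$ with $\|E\|_F\le1$,
$$\|E_k\|_*\le1,\qquad\mathbb E\|E_k\|_*^2\le p_k^j,\qquad\mathbb EE_k=p_k^jE.$$
Then $\xi=\sum_k(Z\theta_k)^TE_k(Z\theta_k)$ satisfies $\|\xi-\mathbb E\xi\|_{L_r}\lesssim K^2(\sqrt rV_j+r\|A\|)$ for all $r\ge1$.

*Proof.* Write $\xi=z^THz$, where $z=\operatorname{vec}Z$ and
$$H=\sum_k\theta_k\theta_k^T\otimes E_k=(A^{1/2}\otimes I)\operatorname{blockdiag}(E_1,\dots,E_m)(A^{1/2}\otimes I).$$
This shows that $\|H\|\le\|A\|$. By (P1), applied conditionally on $H$,
$$\|\xi-\operatorname{tr}H\|_{L_r}\lesssim K^2\big(\sqrt r\,\big\|\|H\|_F\big\|_{L_r}+r\|A\|\big).$$
Since $\operatorname{tr}H=\sum_ka_k\operatorname{tr}E_k$ and $|\operatorname{tr}E_k|\le\|E_k\|_*$, (P2) gives
$$\|\operatorname{tr}H-\mathbb E\xi\|_{L_r}\lesssim\sqrt{rS_j}+ra_\infty.$$
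It remains to show that $\big\|\|H\|_F\big\|_{L_r}\lesssim V_j+\sqrt r\|A\|$.

The mean $\mathbb EH=A^{1/2}P^jA^{1/2}\otimes E$ has Frobenius norm at most $\|A_j\|_F$. For the fluctuation, fix the $E_k$ and consider the seminorm
$$\phi(w)=\Big\|\sum_kw_k\,\theta_k\theta_k^T\otimes E_k\Big\|_F.$$
The factorization above gives $\phi(w)\le\|A\||w|$. Moreover $\mathbb E_g\phi(g)^2=\sum_ka_k^2\|E_k\|_F^2=:T$. Symmetrization and (P3), applied to random signs, yield
$$\big\|\|H-\mathbb EH\|_F\big\|_{L_r}\lesssim\|T\|_{L_r}^{1/2}+\sqrt r\|A\|.$$
Finally, (P2) gives $\|T\|_{L_r}\lesssim S_j+ra_\infty^2$. ∎

For $q,h\in\Sigma_s$ with disjoint supports, take
$$E_k=\rho^{-1}B^{1/2}(u^k\circ q)(u^k\circ h)^TB^{1/2}.$$
This matrix has rank at most one, and masking preserves sparsity, so $\|E_k\|_*\le|u^k\circ q|\,|u^k\circ h|$. The vectors $u^k\circ q$ and $u^k\circ h$ are independent. Hence the lemma applies with $j=2$, and $q^T\Delta h=\rho(\xi-\mathbb E\xi)$.

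For $D_{ii}$, take $j=1$, $r=x_1$ and $E_k=b_\infty^{-1}u_{ik}B^{1/2}e_ie_i^TB^{1/2}$. Now (12) and a union bound over $i$ give (11) with $\|A\|$ in place of $\Lambda_j$.

### 4.2 Conditioning on the data

Put $\Lambda_j'=\|A_j\|+a_\infty L$. For $j=1,2$, define
$$\phi_j(y)=\Big(\sum_kp_k^jy_k^4\Big)^{1/4},\qquad\nu_j=\max_i\phi_j(X^Te_i)^2.$$
We have $\phi_j(y)^2\le|P^{j/2}y|\max_k|y_k|$. So the seminorm $Z\mapsto\phi_j(X^Te_i)$ has Lipschitz constant at most $\sqrt{b_i}(a_\infty\|A_j\|)^{1/4}$. Its Gaussian mean is at most $\sqrt{b_i}(3S_j)^{1/4}$. By (P3),
$$\|\phi_j(X^Te_i)^2\|_{L_r}\lesssim K^2b_i\Big(\sqrt{S_j}+r\sqrt{a_\infty\|A_j\|}\Big)\qquad(r\ge1).\tag{13}$$

Use (13) with $r=x_1\le L$, together with $\|X_{ik}\|_{\psi_2}\lesssim K\sqrt{a_kb_i}$. With probability at least $1-Ce^{-t}$,
$$\max_{i,k}X_{ik}^2\le R^2:=CK^2a_\infty b_\infty L,\qquad\nu_j\le\bar\nu_j:=CK^2b_\infty\big(\sqrt{S_j}+\sqrt{x_1}\Lambda_j'\big).\tag{14}$$
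We now bound the terms of (3) and (4), with $r=8x_2$.

**The term $\Delta_0$.** By (P1), for $q,h\in\Sigma_s$,
$$\|q^T\Delta_0h\|_{L_r}\lesssim K^2\rho(\sqrt r\|A_2\|_F+r\|A_2\|).$$

**The term $\Delta_1$.** Consider the deterministic seminorm
$$\phi_*(y)=\sup\Big\{\Big(\sum_kp_k^2w_k^2y_k^2\Big)^{1/2}:\ \max_k|w_k|\le R,\ \phi_2(w)^2\le\bar\nu_2\Big\}.$$
It satisfies $\phi_*(y)\le\sqrt{\bar\nu_2}\,\phi_2(y)$ and $\phi_*(y)\le R|Py|$. Apply (P3), using the first bound for the mean and the second for the Lipschitz constant. For $h\in\Sigma_s$ this gives
$$\|\phi_*(X^Th)\|_{L_r}\lesssim K\sqrt\rho\Big(\sqrt{\bar\nu_2}\,S_2^{1/4}+R\sqrt{r\|A_2\|}\Big)\lesssim K^2\rho\big(\sqrt{S_2}+\sqrt r\Lambda_2'\big).$$
With probability at least $1-e^{-t}$, the last expression bounds $\phi_*(X^Th)$, up to a constant, for every $h\in\mathcal N$.

Fix $Z$ for which this and (14) hold. For $q,h\in\mathcal N$,
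$$q^T\Delta_1h=\sum_{i,k}\bar u_{ik}\,q_ip_kX_{ik}(X^Th)_k.$$
By (14), the squares of the coefficients of the $\bar u_{ik}$ sum to at most $\phi_*(X^Th)^2$. Hoeffding's inequality bounds the conditional $L_r$ norm by $CK^2\rho(\sqrt{rS_2}+r\Lambda_2')$.

**The term $\Delta_2$.** Keep $Z$ fixed, and let $q,h\in\Sigma_s$ have disjoint supports. Then $q^T\Delta_2h=\sum_k(W^Tq)_k(W^Th)_k$, and all $2m$ factors are independent and centered. For $l\ge2$, symmetrization and Khintchine's inequality give
$$\mathbb E_U|(W^Tq)_k|^l\le(2\sqrt l)^l\,\mathbb E_U\Big(\sum_iu_{ik}q_i^2X_{ik}^2\Big)^{l/2}\le(2\sqrt l)^lR^{l-2}p_k\sum_iq_i^2X_{ik}^2.$$
Since $\sum_kp_k^2X_{ik}^2X_{i'k}^2\le\nu_2^2$ for all $i,i'$, we get
$$\sum_k\mathbb E_U|(W^Tq)_k(W^Th)_k|^l\le(4l)^lR^{2(l-2)}\nu_2^2.$$
By (P2) and $l^l\le e^ll!$, the conditional $L_r$ norm is
$$\lesssim\sqrt r\,\bar\nu_2+rR^2\lesssim K^2\rho\big(\sqrt{rS_2}+r\Lambda_2'\big).$$

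**The diagonal.** By (P1), the first sum in (4) has $L_{x_1}$ norm $\lesssim K^2b_\infty(\sqrt{x_1}\|A_1\|_F+x_1\|A_1\|)$. On the event (14), (P2) bounds the conditional $L_{x_1}$ norm of the second sum by $C(\sqrt{x_1}\bar\nu_1+x_1R^2)$.

Apply (12) to $\Delta_0$, apply it conditionally on $Z$ to $\Delta_1$ and $\Delta_2$, and take a union bound over $i$ for $D$. This gives (11) with $\Lambda_j'$ in place of $\Lambda_j$, and proves Theorem 3.1. ∎

## 5 Proof of the operator norm upper bound

The proof of Theorem 3.6(a) uses two lemmas.

**Lemma 5.1.** Let $W$ be any matrix with independent centered entries, $|W_{ik}|\le R$ and $\mathbb EW_{ik}^2=s_{ik}$. Put
$$c_k=\sum_is_{ik},\qquad\nu^2=\max_i\sum_ks_{ik}^2,\qquad F^2=\sum_kc_k^2.$$
For every even integer $\ell\ge2$,
$$\mathbb E\|\operatorname{offd}(WW^T)\|\lesssim\max_kc_k+\sqrt{\nu F}+\sqrt\ell\,\nu+\ell R^2+e^{-\ell}F.$$

**Lemma 5.2.** For every centered Gaussian matrix $\Xi$ and every $\ell\ge1$,
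$$\mathbb E\|\Xi\|\lesssim\sigma(\Xi)+\ell^{3/2}v(\Xi)+e^{-\ell}\big(\mathbb E\|\Xi\|_F^2\big)^{1/2}.$$

**Preparations.** Let $\ell=2\lceil\log(e\bar r)\rceil$ and $\Phi_+=\Phi+a_\infty b_\infty\ell^4$. We will use
$$e^{-\ell}\tau\le b_\infty,\qquad\alpha\tau\le\Phi,\qquad\tau\sqrt{S_2}\le\sqrt{\bar r}\,\Phi.\tag{15}$$
Bound the maximum defining $\nu_2$ by the $\ell$th root of the sum of $\ell$th powers, and apply (13). Since $(\sum_ib_i^\ell)^{1/\ell}\le b_\infty\bar r^{1/\ell}\le eb_\infty$, we obtain
$$\sqrt{\bar r}\,\mathbb E\nu_2\lesssim K^2\Big(\sqrt{b_\infty\tau S_2}+\sqrt{\tau\|A_2\|\cdot a_\infty b_\infty\ell^2}\Big)\lesssim K^2\Phi_+.\tag{16}$$

Let $\hat X_{ik}=X_{ik}\mathbf 1\{X_{ik}^2\le C_1K^2a_kb_i\ell\}$, where $C_1$ is so large that $\mathbb P(\hat X_{ik}\ne X_{ik})\le2e^{-2\ell}$. Put $\hat W=\bar U\circ\hat X$ and $R^2=C_1K^2a_\infty b_\infty\ell$.

**The term $\Delta_0$.** Apply (P4), and then (P5) twice:
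$$\mathbb E\|\Delta_0\|\lesssim K^2\,\mathbb E\|B^{1/2}GA^{1/2}P^2A^{1/2}G'^TB^{1/2}\|\lesssim K^2\big(\sqrt{\|B\|\tau}\,\|A_2\|_F+\tau\|A_2\|\big).$$

**The term $\Delta_2$.** For $i\ne j$, the products $\bar u_{ik}\bar u_{jk}$ are centered and independent over $k$. By Cauchy–Schwarz and (15),
$$\mathbb E\|\operatorname{offd}(WW^T-\hat W\hat W^T)\|_F^2\le\sum_{i,j,k}p_k^2\,\mathbb E(X_{ik}X_{jk}-\hat X_{ik}\hat X_{jk})^2\lesssim K^4e^{-\ell}\tau^2S_2\le K^4\Phi^2.$$

Apply Lemma 5.1 to $\hat W$, conditionally on $Z$. Here $s_{ik}\le p_kX_{ik}^2$, so $\nu\le\nu_2$ and $c_k\le p_k|x^k|^2$. By (P3), $\mathbb E\max_kc_k\lesssim K^2\Gamma$. Also
$$\mathbb EF\le\Big(\sum_kp_k^2\,\mathbb E|x^k|^4\Big)^{1/2}\lesssim K^2\tau\sqrt{S_2}\le K^2\sqrt{\bar r}\,\Phi.$$
Together with (16), this shows that $\mathbb E\sqrt{\nu F}$, $\sqrt\ell\,\mathbb E\nu$ and $e^{-\ell}\mathbb EF$ are all $\lesssim K^2\Phi_+$. So is $\ell R^2$. Hence $\mathbb E\|\Delta_2\|\lesssim K^2\Phi_+$.

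**The term $\Delta_1$.** Let $H=PA^{1/2}$, with rows $h_k^T$. Then $\|H\|^2=\|A_2\|$ and $|h_k|^2=a_kp_k^2$.

The matrix $\mathbb E[\Delta_1\mid U]$ has entries $B_{ij}\sum_k\bar u_{ik}p_ka_k$. Its expected squared Frobenius norm is at most $S_3\|B\|_F^2\le\Phi^2$. Apply (P4) conditionally on $U$, and then (P5) in $G'$:
$$\mathbb E\|\Delta_1\|\lesssim\Phi+K^2\big(\sqrt{\|B\|}\,\mathbb E\|WH\|_F+\sqrt\tau\,\mathbb E\|WH\|\big).$$
On the right side, and for the rest of this step, $X$ and $W$ come from the Gaussian model, for which $K$ is an absolute constant.

Direct computation gives $\mathbb E\|WH\|_F^2\le\tau S_3$ and
$$\tau\,\mathbb E\|(W-\hat W)H\|_F^2\lesssim e^{-\ell}\tau^2S_3\le\Phi^2.$$
It remains to show that $\sqrt\tau\,\mathbb E\|\hat WH\|\lesssim\Phi_+$. Symmetrization in $U$ and comparison of signs with Gaussians give
$$\mathbb E\|\hat WH\|\lesssim\mathbb E\|\Xi\|,\qquad\Xi=(G''\circ U\circ\hat X)H,$$
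where $G''$ is an independent standard Gaussian matrix. We apply Lemma 5.2 conditionally on $(U,X)$, writing $\mathbb E''$ for expectation over $G''$. Four quantities have to be bounded.

1. The matrix $\mathbb E''\Xi\Xi^T$ is diagonal, with entries at most $\sum_kX_{ik}^2a_kp_k^2\le\nu_2\sqrt{S_2}$. By (15) and (16), $\tau\,\mathbb E\|\mathbb E''\Xi\Xi^T\|\lesssim\Phi_+^2$.

2. We have
$$\mathbb E''\Xi^T\Xi\preceq\sum_kp_k|x^k|^2h_kh_k^T+\sum_{i,k}\bar u_{ik}X_{ik}^2h_kh_k^T.$$
The first sum has expected norm at most $\|A_2\|\Gamma$. The second has expected squared Frobenius norm at most $3\sum_ib_i^2\sum_ka_k^4p_k^5\le3\alpha^2b_\infty\tau S_3$. Hence
$$\tau\,\mathbb E\|\mathbb E''\Xi^T\Xi\|\le\tau\|A_2\|\,\Gamma+\alpha\tau\sqrt{3b_\infty\tau S_3}\lesssim\Phi^2.$$

3. Since $\langle\Xi,E\rangle=\langle G''\circ U\circ\hat X,EH^T\rangle$, we have $v(\Xi)^2\le R^2\|A_2\|$. So $\tau\ell^3v(\Xi)^2\lesssim\tau\|A_2\|\cdot a_\infty b_\infty\ell^4\le\Phi_+^2$.

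4. Finally, $\tau e^{-2\ell}\,\mathbb E\|\Xi\|_F^2\le e^{-2\ell}\tau^2S_3\le\Phi^2$.

Thus $\sqrt\tau\,\mathbb E\|\Xi\|\lesssim\Phi_+$. In the original model this gives $\mathbb E\|\Delta_1\|\lesssim K^2\Phi_+$.

**Putting things together.** By (3), $\mathbb E\|\Delta\|\lesssim K^2\Phi_+$. If $S_2\ge a_\infty^2$, then $a_\infty b_\infty\ell^4\lesssim b_\infty\sqrt{\bar rS_2}\le\Phi$.

For the diagonal, (4) and (P1) give $\mathbb ED_{ii}^2\lesssim K^4b_i^2V_1^2$. Therefore $\mathbb E\|D\|\le(\sum_i\mathbb ED_{ii}^2)^{1/2}\lesssim K^2\sqrt{b_\infty\tau}\,V_1$. ∎

## 6 Proofs of the lower bounds

In this section the model is Gaussian. We repeatedly use Jensen's inequality: conditional expectation does not increase an expected norm. In particular, a random vector $w$ satisfies $\mathbb E|w|\ge(\sum_i(\mathbb E|w_i|)^2)^{1/2}$.

Suppose that $T$ is a sum of independent variables with values in $[0,b^2]$, and let $\mu=\mathbb ET$. Then $\mathbb ET^2\le\mu^2+b^2\mu$. Hölder's inequality $\mu^3\le(\mathbb E\sqrt T)^2\,\mathbb ET^2$ gives
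$$\mathbb E\sqrt T\ge\frac\mu{\sqrt{\mu+b^2}}\ge\sqrt\mu-b.\tag{17}$$

**Lemma 6.1.** If $S_2\ge a_\infty^2$ and $i\ne j$, then $\mathbb E|\Delta_{ij}|\gtrsim\sqrt{b_ib_j}\,V_2$.

*Proof.* Let $H=A^{1/2}\operatorname{diag}\big((u_{ik}u_{jk})_k\big)A^{1/2}$. Given $U$, the entry $\Delta_{ij}$ is a Gaussian polynomial of degree at most two, with variance $(b_ib_j+B_{ij}^2)\|H\|_F^2$. By (P6), $\mathbb E|\Delta_{ij}|\gtrsim\sqrt{b_ib_j}\,\mathbb E\|H\|_F$.

Now $\mathbb E\|H\|_F\ge\|\mathbb EH\|_F=\|A_2\|_F$. Also $\|H\|_F^2\ge\sum_ka_k^2u_{ik}u_{jk}$, so (17) gives $\mathbb E\|H\|_F\ge\sqrt{S_2/2}$. ∎

By rotation invariance,
$$\Delta_0\ \overset{\rm law}=\ \sum_j\lambda_j(A_2)\,(\zeta_j\zeta_j^T-B),\qquad\zeta_j\ \text{i.i.d. }\mathcal N(0,B).\tag{18}$$
Note also that $\mathbb E_U\Delta=\operatorname{offd}\Delta_0$.

### 6.1 Proof of Theorem 3.2

By (10), $\delta_s\ge\|\Delta\|_{(s)}/(4M_2)$.

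Let $\lambda=\lambda_{\min}(B)$, and realize $X$ as $\sqrt\lambda\,GA^{1/2}+(B-\lambda I)^{1/2}G'A^{1/2}$. Then $\mathbb E[\Delta\mid U,G]-\mathbb E[\Delta\mid U]$ equals $\lambda$ times the matrix $\Delta$ of the model with $B=I$. So we may assume that $B=I$.

We use the standard estimate $\mathbb E|g|_{(s)}\gtrsim\sqrt d$ for a Gaussian vector of dimension between $n/3$ and $n$. Testing against vectors supported on the two halves of $[n]$ gives, for $g\in\mathbb R^n$,
$$\mathbb E\|\operatorname{offd}(gg^T)\|_{(s)}\gtrsim d.\tag{19}$$
Average over $U$, and over all summands in (18) except the one with the largest eigenvalue. This yields $\mathbb E\|\Delta\|_{(s)}\gtrsim\|A_2\|d$.

Next, condition on $U$ and on the first row of $X$. The entries $\Delta_{1j}$, $j\ge2$, are then independent centered Gaussians. Their standard deviations $\sigma_j$ satisfy $\mathbb E\sigma_j\gtrsim V_2$ by Lemma 6.1. With $g$ independent of $(\sigma_j)$,
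$$\mathbb E\|\Delta\|_{(s)}\ge\mathbb E|(\sigma_jg_j)_{j\ge2}|_{(s)}\ge\mathbb E|(g_j\mathbb E\sigma_j)_{j\ge2}|_{(s)}\gtrsim V_2\sqrt d.\qquad∎$$

### 6.2 Proof of Proposition 3.4

Let $l$ be the largest integer with $l^l\le n$, so that $l\asymp\log n/\log\log n$. Let $A$ be block diagonal with $\lceil d\rceil$ all-ones blocks of size $l$, and let $p=l^{-1/2}$. Then $m\le n$ for large $n$, $\|A_2\|=1$ and $V_2\asymp\sqrt d$.

The blocks contribute independent centered summands to $\Delta$, so it suffices to bound the first summand from below. A given row is fully observed in the first block with probability $p^l\ge n^{-1/2}$. Hence, with probability at least $1/2$, there are at least $\sqrt n/2$ such rows. On these rows the summand equals $l\operatorname{offd}(gg^T)$, with $g$ independent of $U$.

Apply (19) in dimension $\lceil\sqrt n/2\rceil$. Since $s\le n^{1/4}$, this gives $\mathbb E\|\Delta\|_{(s)}\gtrsim ld$. ∎

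### 6.3 Proof of Theorem 3.6(b)

Write $\mathcal E=\mathbb E\|\Delta\|$. We bound each term of $\Phi$ by $C\mathcal E$.

**Step 1.** Choose $i$ with $b_i=b_\infty$. By Lemma 6.1 and $\tau\ge2b_\infty$,
$$\mathcal E\ge\mathbb E|\Delta e_i|\gtrsim\sqrt{b_\infty(\tau-b_\infty)}\,V_2\gtrsim\sqrt{b_\infty\tau}\,V_2.$$

**Step 2.** By (18), $\mathbb E\|\operatorname{diag}\Delta_0\|_F^2\le2b_\infty\tau\|A_2\|_F^2$. With Step 1 and $\mathbb E_U\Delta=\operatorname{offd}\Delta_0$, this gives $\mathbb E\|\Delta_0\|\lesssim\mathcal E$.

Let $q$ be a top unit eigenvector of $B$. Then $\mathbb E|\Delta_0q|^2=\|A_2\|_F^2(\|B\|\tau+\|B\|^2)$. Applying (P6) to each coordinate, we get
$$\mathcal E\gtrsim\sqrt{\|B\|\tau}\,\|A_2\|_F\ge\|B\|\|A_2\|.$$
Keeping a single summand in (18) gives $\mathbb E\|\Delta_0\|\ge\|A_2\|(\tau-\|B\|)$. Adding the two bounds shows that $\mathcal E\gtrsim\tau\|A_2\|$.

**Step 3.** Given $X$, the matrix $\Delta-\mathbb E_U\Delta$ is the sum of the independent centered matrices
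$$O_k=\operatorname{offd}\big(y^k(y^k)^T-p_k^2x^k(x^k)^T\big).$$
Therefore $2\mathcal E\ge\mathbb E\max_k\mathbb E_U\|O_k\|$. We have
$$\|O_k\|\ge|y^k|^2-p_k^2|x^k|^2-\max_i|u_{ik}-p_k^2|X_{ik}^2$$
and $\mathbb E(u_{ik}-p_k^2)^2\le p_k$. It follows that
$$\Gamma\le2\mathcal E+\mathbb E\max_kp_k^2|x^k|^2+\mathbb E\max_k\Big(p_k\sum_iX_{ik}^4\Big)^{1/2}.$$

Bounding by means and variances, the second term is at most $\tau\|A_2\|+\sqrt{2S_4}\,\|B\|_F$. Since $S_4\le\|A_2\|_F^2$, this is $\lesssim\mathcal E$ by Step 2. By fourth moments and Step 1, the third term is
$$\lesssim\Big(\sum_kp_k^2a_k^4\Big)^{1/4}\Big(\sum_ib_i^2\Big)^{1/2}\le(a_\infty^2S_2)^{1/4}\sqrt{b_\infty\tau}\le\sqrt{b_\infty\tau S_2}\lesssim\mathcal E.$$
Hence $\Gamma\lesssim\mathcal E$.

**Step 4.** Since $b_\infty\le\tau/2$, there is a partition $[n]=I\cup J$ for which $B_{II}$ and $B_{JJ}$ both have trace at least $\tau/4$. As $\|B\|\le\|B_{II}\|+\|B_{JJ}\|$, we may assume that $\|B_{JJ}\|\ge\|B\|/2$. With single subscripts denoting sets of rows,
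$$W_IPX_J^T=\mathbb E[\Delta_{IJ}\mid X,U_I]-\mathbb E[\Delta_{IJ}\mid X].$$
So this matrix has expected norm at most $2\mathcal E$.

Let $q$ be a top unit eigenvector of $B_{JJ}$, and put $w=X_J^Tq$. By (P6), $\mathbb E|X_{ik}w_k|\gtrsim a_k\sqrt{b_i\|B\|}$. Use the Marcinkiewicz–Zygmund inequality in $U$, then Jensen's inequality in $X$, and then (17). For $i\in I$,
$$\mathbb E\Big|\sum_k\bar u_{ik}p_kX_{ik}w_k\Big|\gtrsim\sqrt{b_i\|B\|}\;\mathbb E\Big(\sum_k\bar u_{ik}^2p_k^2a_k^2\Big)^{1/2}\ge\sqrt{b_i\|B\|}\,\big(\sqrt{S_3-S_4}-\alpha\big)_+.$$
These sums are the coordinates of $W_IPX_J^Tq$. Summing squares over $i\in I$ gives
$$\sqrt{\|B\|\tau S_3}\lesssim\mathcal E+\sqrt{\|B\|\tau}\,\|A_2\|_F+\alpha\tau\lesssim\mathcal E,$$
by Steps 2 and 3. All terms of $\Phi$ are now bounded by $C\mathcal E$. ∎

## 7 Conclusion

For well-conditioned $B$, the estimator $\tilde B$ satisfies the restricted eigenvalue conditions at an effective sample size of order $s\log(en/s)$, as in the case of complete data. Dependence and missingness contribute separate terms to its error. In the operator norm, that error is determined up to absolute constants.

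Three questions remain open here. Theorems 3.1 and 3.2 differ by the ratio $\rho/\lambda_{\min}(B)$ and in the second-order term, and Proposition 3.4 shows that an exact formula must involve more than $V_2$, $\|A_2\|$ and $a_\infty$. Our lower bounds concern $\tilde B$ and are not minimax bounds for dependent data. Finally, as in the main theorem of [21], we take $M_1$ and $M_2$ as known, and we have not treated the plug-in estimator.

## Appendix A: Proof of Lemma 5.1

Rescale $W$ so that the sum on the right side of the claim equals $\ell$. Then $R\le1$, $c_k\le\ell$ and $F\le e^\ell\ell$. By Cauchy–Schwarz, for all $i,j$,
$$\sum_ks_{ik}s_{jk}\le\nu^2\le\ell,\qquad\sum_ks_{ik}c_k\le\nu F\le\ell^2.\tag{20}$$
It suffices to show that $\mathbb E\operatorname{tr}(\operatorname{offd}WW^T)^\ell\le(C\ell)^\ell$.

This trace is a sum over closed walks $i_1k_1i_2k_2\cdots i_\ell k_\ell i_1$ in which cyclically consecutive row indices differ. Group the walks by *shape*, meaning the pattern of coincidences among the row indices and among the column indices. A shape defines a connected bipartite graph with $v\le\ell$ row vertices and $w\le\ell$ column vertices. Every column vertex has at least two neighbours.

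Call a shape *admissible* if each of its edges is traversed at least twice. Walks of any other shape contribute zero. A walk of admissible shape contributes at most $\prod s_{ik}$ in absolute value, where the product is over its distinct edges.

**Counting one shape.** We claim that an admissible shape contributes at most $e^{2\ell}\ell^{v+w-1}$ in total.

Take a spanning tree rooted at $i_1$ that contains the edges $i_1k_1$ and $k_1i_2$. For each column vertex that is a leaf of the tree, keep one further edge at that vertex. Discard all other non-tree edges, which is allowed because $s_{ik}\le1$. Now sum over all labels, without requiring them to be distinct, in the following order.

1. Sum over each leaf column and remove it. By (20), each gives a factor at most $\ell$. Every remaining column vertex has a child.
2. While a column vertex other than $k_1$ remains, take a deepest such vertex. Its $j\ge1$ children are leaves. Summing over it and them gives $\sum_ks_{ik}c_k^j\le\ell^{j+1}$, where $i$ labels its parent. Remove these $j+1$ vertices.
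3. What remains is the root, $k_1$, and the $j\ge1$ children of $k_1$. They give $\sum_{i,k}s_{ik}c_k^j\le F^2\ell^{j-1}\le e^{2\ell}\ell^{j+1}$.

Each vertex other than the root has contributed one factor $\ell$, which proves the claim.

**Comparison.** Let $\mathcal Z$ be a $2\ell\times2\ell$ matrix with independent entries, equal to $2$ with probability $1/5$ and to $-1/2$ otherwise. These entries are centered, and all their moments of order at least two are at least one. Each admissible shape has at least $\ell^{v+w}$ labelings by distinct rows and distinct columns of $\mathcal Z$. Therefore
$$\sum_{\text{admissible shapes}}\ell^{v+w}\le\mathbb E\operatorname{tr}(\operatorname{offd}\mathcal Z\mathcal Z^T)^\ell\le2\ell\,\mathbb E\|\mathcal Z\|^{2\ell}\le(C\ell)^\ell.$$
The second step uses $\|\operatorname{offd}E\|\le\|E\|$ for $E\succeq0$, and the last uses (P3) and (P5). Combined with the claim, this proves the lemma. ∎

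## Appendix B: Proof of Lemma 5.2

Put $f^2=\mathbb E\|\Xi\|_F^2$ and $n_0=\lceil e^{4\ell}\rceil$. Let $\Pi$ and $\Pi'$ project onto the top $n_0$ eigenvectors of $\mathbb E\Xi\Xi^T$ and $\mathbb E\Xi^T\Xi$, respectively. If a dimension is smaller than $n_0$, take the identity. Then
$$\Xi=(I-\Pi)\Xi+\Pi\Xi(I-\Pi')+\Pi\Xi\Pi'.$$
Projections do not increase $\sigma$ or $v$. So (P7) bounds the expected norm of the last term by $C(\sigma(\Xi)+\ell^{3/2}v(\Xi))$.

Write $\Xi_1=(I-\Pi)\Xi=\sum_jg_jE_j$. The matrix $\sum_jE_jE_j^T=\mathbb E\Xi_1\Xi_1^T$ has trace at most $f^2$ and norm at most $f^2/n_0$. Hence
$$\mathbb E\|\Xi_1^T\Xi_1-\mathbb E\Xi_1^T\Xi_1\|_F^2\le2\sum_{j,l}\|E_j^TE_l\|_F^2=2\Big\|\sum_jE_jE_j^T\Big\|_F^2\le\frac{2f^4}{n_0}.$$
Since $\mathbb E\Xi_1^T\Xi_1\preceq\mathbb E\Xi^T\Xi$, it follows that $\mathbb E\|\Xi_1\|^2\le\sigma(\Xi)^2+\sqrt2\,e^{-2\ell}f^2$. The same argument applied to $\Xi^T$ bounds $\Xi(I-\Pi')$. ∎

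## References

[1] P. Abdalla. Covariance estimation under missing observations and $L_4$–$L_2$ moment equivalence. *Electron. J. Statist.* 18 (2024).

[2] A. Bandeira, M. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234 (2023).

[3] A. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44 (2016).

[4] C. Cai, G. Li, Y. Chi, H. V. Poor and Y. Chen. Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. *Ann. Statist.* 49 (2021).

[5] T. T. Cai, R. Han and A. Zhang. On the non-asymptotic concentration of heteroskedastic Wishart-type matrix. *Electron. J. Probab.* 27 (2022).

[6] G. Dai, Y. He, K. Wang and Y. Zhu. A note on the improved sparse Hanson–Wright inequalities. arXiv:2505.20799.

[7] Y. He, K. Wang and Y. Zhu. Sparse Hanson–Wright inequalities with applications. arXiv:2410.15652.

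[8] Y. Klochkov and N. Zhivotovskiy. Uniform Hanson–Wright type concentration inequalities for unbounded entries via the entropy method. *Electron. J. Probab.* 25 (2020).

[9] V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23 (2017).

[10] R. Latała, R. van Handel and P. Youssef. The dimension-free structure of nonhomogeneous random matrices. *Invent. Math.* 214 (2018).

[11] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[12] P. Loh and M. Wainwright. High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. *Ann. Statist.* 40 (2012).

[13] K. Lounici. High-dimensional covariance matrix estimation with missing observations. *Bernoulli* 20 (2014).

[14] K. Lounici and G. Pacreau. Robust covariance estimation with missing values and cell-wise contamination. arXiv:2306.00752.

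[15] P. Oliveira Santos. Almost sharp covariance and Wishart-type matrix estimation. arXiv:2307.09190.

[16] Y. Plan and R. Vershynin. One-bit compressed sensing by linear programming. *Comm. Pure Appl. Math.* 66 (2013).

[17] M. Rudelson and R. Vershynin. Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18 (2013).

[18] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.

[19] X. Zhang, W. Cui and Y. Liu. Covariance matrix estimation from correlated sub-Gaussian samples. arXiv:1910.07183.

[20] S. Zhou. Sparse Hanson–Wright inequalities for subgaussian quadratic forms. *Bernoulli* 25 (2019).

[21] S. Zhou. Concentration of measure bounds for matrix-variate data with missing values. *Bernoulli* 30 (2024); arXiv:2008.03244. Theorem numbers refer to the arXiv version.
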